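\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\vu}{\vec{u}}
\newcommand{\vh}{\vec{h}}
\newcommand{\vf}{\vec{\phi}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
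\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Blow-up instability beyond the scaling condition]{Strong blow-up instability beyond the scaling condition for standing waves of the quadratic nonlinear Klein-Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with ground state standing waves of the quadratic nonlinear Klein-Gordon system in the mass-subcritical dimensions $1\le N\le3$. Their strong blow-up instability is known for $N=2$, $3$ under a scaling condition due to Ohta. We prove that this condition is sufficient also for $N=1$, and that it is never optimal when the masses are not in resonance. Near resonance we find the exact threshold frequency, namely the inflection point of the action. We also show that orbital instability does not imply strong blow-up instability for this system. Finally, our method gives the optimal range of frequencies for the single equation on the line.
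\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

We study the system of quadratic nonlinear Klein-Gordon equations
\begin{equation}\label{nlkg}
\begin{cases}
\pa_t^2u_1-\Delta u_1+u_1=\overline{u_1}u_2,\\
\pa_t^2u_2-\Delta u_2+\ka^2u_2=u_1^2,
\end{cases}
\qquad (t,x)\in\R_+\times\R^N,
\end{equation}
for a $\CC^2$-valued function $\vu=(u_1,u_2)$. The constant $\ka>0$ is the ratio of the two masses, and $\ka=2$ is the mass resonance condition. Put
\begin{gather*}
\mu_1=1-\om^2,\qquad \mu_2=\frac{\ka^2}4-\om^2,\\
\cP=\{(\ka,\om)\in(0,\infty)\times\R\mid \mu_1>0,\ \mu_2>0\}.
\end{gather*}
For $(\ka,\om)\in\cP$, the system has standing wave solutions $(e^{i\om t}\phi_1,e^{2i\om t}\phi_2)$, where
\begin{equation}\label{sp}
-\Delta\phi_1+\mu_1\phi_1=\overline{\phi_1}\phi_2,\qquad
-\Delta\phi_2+4\mu_2\phi_2=\phi_1^2 .
\end{equation}
We ask when arbitrarily small perturbations of a ground state can blow up in finite time.

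Let us first review the single equation
\begin{equation}\label{skg}
\pa_t^2u-\Delta u+u=|u|^{p-1}u .
\end{equation}
If $p<1+4/N$, its ground states are orbitally stable above a critical frequency and unstable below it (Shatah \cite{Sh}, Shatah and Strauss \cite{ShS}; see also \cite{GSS}). For $N\ge2$, Ohta and Todorova \cite{OT} prove instability by blow-up up to and including the critical frequency. They use the decay of radial functions, which is not available for $N=1$. On the line the critical frequency is given by $4\om^2=p-1$. Liu, Ohta and Todorova \cite{LOT} obtain blow-up in the smaller range $0<2(p+1)\om^2<p-1$, and orbital instability at the critical frequency is due to Comech and Pelinovsky \cite{CP} and Wu \cite{Wu}.

As for \eqref{nlkg}, Miyazaki \cite{Mi} proves strong blow-up instability of all ground states when $N=4$, $5$. When $N=2$, $3$, he proves it for $\ka=2$ and $|\om|\le\om_c:=1/\sqrt{5-N}$. Ohta \cite[Theorem 1 and Remark 1]{Oh} extends the latter result to every $\ka$ under the condition
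\begin{equation}\label{ohta}
\{1-(5-N)\om^2\}\|\phi_1\|_{L^2}^2+\frac12\{\ka^2-4(5-N)\om^2\}\|\phi_2\|_{L^2}^2\ge0,
\end{equation}
which holds in particular if $|\om|\le\om_c\min(1,\ka/2)$. Condition \eqref{ohta} says that the second derivative of the energy along a charge preserving scaling is nonpositive. The case $N=1$, and the question whether \eqref{ohta} is optimal for $\ka\ne2$, are left open in \cite{Oh}. Fukaya and Ohta \cite{FO} ask similarly, for Schr\"odinger equations, whether unstable standing waves remain strongly unstable once the scaling condition fails.

\subsection{Main results}
Throughout the paper $1\le N\le3$. By the ground state we mean the unique positive radial solution $\vf=\vf_{\ka,\om}$ of \eqref{sp}; see section \ref{sec:3}. ``Radial'' means ``even'' if $N=1$. We write $d=d(\om)$ for its action, defined in section \ref{sec:not}. Primes on $d$ denote derivatives in $\om$ for fixed $\ka$.

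\begin{definition}
A standing wave $(e^{i\om t}\phi_1,e^{2i\om t}\phi_2)$ is \emph{strongly blow-up unstable} if every neighborhood of $\Phi=(\vf,i\om\phi_1,2i\om\phi_2)$ in $(H^1)^2\times(L^2)^2$ contains data whose solution blows up in finite time. It is \emph{trapped} if all solutions starting in some neighborhood of $\Phi$ are global and bounded.
\end{definition}

Let $\Gamma$ be the set of $(\ka,\om)\in\cP$ for which the ground state satisfies \eqref{ohta}.

\begin{theorem}\label{thm:1}
There is an open set $\cO$ with $\Gamma\subset\cO\subset\cP$ such that, for $(\ka,\om)\in\cO$, the ground state is strongly blow-up unstable if $d''(\om)\le0$ and trapped if $d''(\om)>0$. Moreover, strong blow-up instability holds on all of $\Gamma$ and, for every $\ka\ne2$, on a nonempty open interval of frequencies for which \eqref{ohta} fails.
\end{theorem}

Near resonance this determines the threshold exactly.

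\begin{theorem}\label{thm:2}
There are $\e_0,C_0>0$, $\gamma_N\in(0,1)$ and a smooth positive function $\om_*(\ka)$ on $|\ka-2|<\e_0$, with
\begin{equation}\label{exp}
(5-N)\,\om_*(\ka)^2=1+\gamma_N(\ka-2)+O(|\ka-2|^2),
\end{equation}
such that the following hold for $(\ka,\om)\in\cP$ with $|\ka-2|<\e_0$.
\begin{enumerate}
\item[(i)] If $|\om|\le\om_*(\ka)$, the ground state is strongly blow-up unstable.
\item[(ii)] If $\om_*(\ka)^2<\om^2\le\min(1,\ka^2/4)-C_0|\ka-2|^{3/2}$, it is trapped.
\item[(iii)] If $N\le2$ and $\ka\ge2$, it is trapped whenever $\om_*(\ka)<|\om|<1$.
\end{enumerate}
\end{theorem}

For small $\ka$ we have an explicit range, which covers all but a fraction $O(\ka^2)$ of the admissible frequencies.

\begin{theorem}\label{thm:3}
Let $(\ka,\om)\in\cP$. The ground state is strongly blow-up unstable if
\begin{equation}\label{small}
4\om^2(\ka^2+4\om^2)\le(1-\om^2)(\ka^2-4\om^2).
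\end{equation}
This is the case if $4\om^2\le\ka^2(1-2\ka^2)$.
\end{theorem}

One may expect that the criterion of Theorem \ref{thm:1} holds on all of $\cP$. This is false.

\begin{theorem}\label{thm:4}
For every $\ka<2$ close enough to $2$, there is a nonempty open interval of frequencies on which $d''(\om)<0$ and the ground state is orbitally unstable, but trapped.
\end{theorem}

The next theorem removes the assumptions of radial symmetry and $N\ge2$ from \cite[Theorem 1.5]{Mi}.

\begin{theorem}\label{thm:5}
Let $\ka=2$ and $|\om|=\om_c$. For every nontrivial solution of \eqref{sp} in $H^1(\R^N,\CC)^2$, the corresponding standing wave is strongly blow-up unstable.
\end{theorem}

Lastly, we close the gap for the single equation on the line. The range below is optimal by the stability result recalled above.

\begin{theorem}\label{thm:6}
Let $N=1$, $p>1$, $|\om|<1$ and $4\om^2\le p-1$. Then the ground state standing wave of \eqref{skg} is strongly blow-up unstable.
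\end{theorem}

\begin{remark}
It is asked in \cite{Mi} whether the condition $\ka=2$ is essential. By \eqref{exp}, $\om_*(\ka)<\om_c$ for $\ka$ slightly less than $2$. Hence the conclusion of \cite[Theorem 1.4]{Mi} fails at $|\om|=\om_c$ for such $\ka$.
\end{remark}

\begin{remark}
We do not classify all of $\cP$. The set $\cO$ is not explicit. The exact threshold for $\ka$ far from $2$ remains open, and so does the thin layer of frequencies not covered by Theorem \ref{thm:2} (ii) and (iii). For $N=2$, $3$ we rely on the recent uniqueness and nondegeneracy theorem of Chen and Wang \cite{CW}, stated as Theorem \ref{cw} below. It is not used for Theorems \ref{thm:5} and \ref{thm:6}.
\end{remark}

\subsection{The key of the proofs}
We assume that a solution is global and study its time averages. There are two ingredients.

The first is that the virial functional has nonnegative average along every global solution, with no symmetry assumption (Proposition \ref{virial}). We adapt Glassey's argument \cite{Gl} to the second moment of the energy density; see \cite{Ga} for related identities for wave equations. This moment has no sign. However, if it is negative of order $t^2$, then the second moment of $|\vu|^2$ grows like $t^4$, which is too fast.

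The second is a way to pass beyond \eqref{ohta}. The proofs in \cite{OT,Mi,Oh} give a sign to the virial derivative at each time. We bound only its average. The equation linearized at $\vf$ shows that the average deviation from $\vf$ is parallel to $\pa_\om\vf$, up to a quadratic error (Lemma \ref{average}). In that direction the unfavorable linear term is a multiple of $d''(\om)$.

\subsection{Notation}\label{sec:not}
Set $\al=4-N$, $\beta=(\al+2)/\al$ and $T_\theta\vu=(e^{i\theta}u_1,e^{2i\theta}u_2)$. For $j=1,2$ let
\[
m_j(\vu)=j\|u_j\|_{L^2}^2,\qquad X_j(\vu)=\tfrac1j\|\nabla u_j\|_{L^2}^2+\mu_jm_j(\vu),
\]
and $m=m_1+m_2$, $X=X_1+X_2$. As in \cite{Mi}, we put
\begin{align*}
M(\vu)&=\|u_1\|_{L^2}^2+\tfrac12\|u_2\|_{L^2}^2, & M_\om&=\mu_1m_1+\mu_2m_2,\\
L(\vu)&=\|\nabla u_1\|_{L^2}^2+\tfrac12\|\nabla u_2\|_{L^2}^2, & P(\vu)&=\re\int u_1^2\overline{u_2}\,dx,\\
J_\om&=\tfrac12(L+M_\om-P), & K&=2L-\tfrac N2P.
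\end{align*}
The conserved energy and charge are
\[
E=\tfrac12M(\pa_t\vu)+J_0(\vu),\qquad Q=\sum_{j=1}^2\im\int\overline{u_j}\,\pa_tu_j\,dx .
\]
Let $w_j=\pa_tu_j-ij\om u_j$ and
\[
W_j=\tfrac1j\|w_j\|_{L^2}^2,\quad W=W_1+W_2,\quad r_j=\im\int\overline{u_j}w_j\,dx,\quad z=-\om(r_1+r_2).
\]
Then $r_j^2\le m_jW_j$, and
\begin{equation}\label{basic}
S_\om:=E-\om Q=J_\om+\tfrac12W,\qquad z=\om^2m-\om Q,\qquad z^2\le\om^2mW .
\end{equation}
For the ground state we write
\[
d=J_\om(\vf),\quad m_j^*=m_j(\vf),\quad m^*=m(\vf),\quad M^*=M_\om(\vf),\quad q=Q(\Phi)=\om m^*,
\]
and we set $y=y(\vu)=M_\om(\vu)/M^*-1$.

\medskip
Section \ref{sec:2} treats arbitrary global solutions. Section \ref{sec:3} collects properties of the ground states, and section \ref{sec:4} contains the variational lemmas and the averaging lemma. Theorems \ref{thm:1}--\ref{thm:5} are proved in section \ref{sec:5}, and Theorem \ref{thm:6} in appendix \ref{app}.

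\section{Preliminary estimates for global solutions}\label{sec:2}

Since $N\le3$, the nonlinearity is locally Lipschitz from $H^1$ to $L^2$. The standard theory gives local well-posedness in $(H^1)^2\times(L^2)^2$, the blow-up alternative, conservation of $E$ and $Q$, and finite speed of propagation. The identities below are justified by approximation with regular data. For $f(t)=M(\vu(t))$ we have
\begin{equation}\label{f2}
f''=2M(\pa_t\vu)-2L-2M_0+3P=5M(\pa_t\vu)+L+M_0-6E .
\end{equation}
The next bound follows Cazenave \cite{Ca}; see also \cite[Appendix A]{Mi}.

\begin{lemma}\label{bound}
A solution on $[0,\infty)$ is bounded in $(H^1)^2\times(L^2)^2$. The bound depends only on upper bounds for $\ka$, $1/\ka$ and the norm of the data.
\end{lemma}

\begin{proof}
Let $k=\min(1,\ka^2)$. We claim that $f\le\max(f(0),6E/k)$. Otherwise $f(t_0)>6E/k$ and $f'(t_0)>0$ for some $t_0$. By \eqref{f2}, both inequalities persist for $t\ge t_0$, and there $ff''\ge5fM(\pa_t\vu)\ge\frac54(f')^2$. So $f^{-1/4}$ is positive, concave and strictly decreasing on $[t_0,\infty)$, which is impossible. The lemma now follows from the conservation of $E$, because $P\le CL^{N/4}f^{(6-N)/4}$ and $N<4$.
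\end{proof}

\begin{proposition}\label{virial}
Every solution on $[0,\infty)$ satisfies
\[
\limsup_{t\to\infty}\frac1{t^2}\int_0^t(t-s)K(\vu(s))\,ds\ge0 .
\]
\end{proposition}

\begin{proof}
Write $\vu\cdot\vec v=\re(u_1\overline{v_1}+\frac12u_2\overline{v_2})$ and
\begin{gather*}
\tau=\pa_t\vu\cdot\pa_t\vu,\qquad
\ell=\sum_k\pa_k\vu\cdot\pa_k\vu+|u_1|^2+\frac{\ka^2}2|u_2|^2,\\
\pi=\re(u_1^2\overline{u_2}),\qquad e=\tfrac12(\tau+\ell-\pi).
\end{gather*}
Equation \eqref{nlkg} gives
\begin{align}
\pa_te&=\sum_k\pa_k(\pa_t\vu\cdot\pa_k\vu),\notag\\
\pa_t(\pa_t\vu\cdot\pa_k\vu)&=\sum_l\pa_l(\pa_l\vu\cdot\pa_k\vu)+\tfrac12\pa_k(\tau-\ell+\pi),\notag\\
(\pa_t^2-\Delta)(\vu\cdot\vu)&=2\tau-2\ell+3\pi=5\tau+\ell-6e\ge-6e.\label{local}
\end{align}
Fix $0\le\psi\in C_0^\infty(\R^N)$ with $\psi=|x|^2$ for $|x|\le1$. Set $\psi_\rho=\rho^2\psi(\cdot/\rho)$ and
\[
V(t)=\int\psi_\rho\, e\,dx,\qquad g(t)=\int\psi_\rho\,\vu\cdot\vu\,dx .
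\]
By dominated convergence, $V(0)=o(\rho^2)$ and $V'(0)=o(\rho)$ as $\rho\to\infty$. Moreover,
\[
V''=\sum_{k,l}\int\pa_k\pa_l\psi_\rho\;\pa_k\vu\cdot\pa_l\vu\,dx+\frac12\int\Delta\psi_\rho\,(\tau-\ell+\pi)\,dx .
\]
With $|x|^2$ in place of $\psi_\rho$, the right side equals $K+\frac N2f''$. Hence
\begin{equation}\label{V2}
V''\le K+\frac N2f''+C\int_{|x|\ge\rho}(\tau+\ell+|\pi|)\,dx
\end{equation}
with $C$ independent of $\rho$.

Suppose that $\int_0^t(t-s)K\,ds\le-2\delta t^2$ for some $\delta>0$ and all large $t$. We control the exterior region by a standard device (cf.\ \cite{KSV}). If $R_0$ is large, the data agree on $|x|\ge R_0$ with data of small norm. The solution with these small data is global and stays small, by conservation of energy and the Sobolev inequality. It agrees with $\vu$ on $|x|\ge R_0+t$. We can therefore fix $R_0$ so that the last term of \eqref{V2} is at most $\delta$ whenever $\rho\ge2R_0$ and $0\le t\le\rho/2$.

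We integrate \eqref{V2} twice and use the boundedness of $f$. For large $\rho$ this yields
\[
V(t)\le o(\rho^2)-\tfrac32\delta t^2\le-\delta\rho^2/16,\qquad \rho/4\le t\le\rho/2 .
\]
By \eqref{local}, $g''\ge-6V-Cf\ge\delta\rho^2/4$ on this interval. Thus
\[
g(\rho/2)-2g(3\rho/8)+g(\rho/4)\ge\delta\rho^4/256 .
\]
Since $0\le g\le C\rho^2\sup f$, this is absurd for large $\rho$.
\end{proof}

Given a global solution, choose $t_n\to\infty$ along which the upper limit in Proposition \ref{virial} is attained. Fix a Banach limit $\operatorname{LIM}$, and define
\[
\av{h}=\operatorname*{LIM}_{n\to\infty}\frac2{t_n^2}\int_0^{t_n}(t_n-s)h(s)\,ds,\qquad h\in L^\infty(0,\infty).
\]
This mean is linear and positive, $\av{1}=1$ and $\av{K}\ge0$. Also $\av{h'}=0$ if $h\in C^1$ and $h$, $h'$ are bounded.

By \eqref{f2}, $\frac12f''=W-2z-L-M_\om+\frac32P$. Using $P-L=W+M_\om-2S_\om$, we find
\begin{equation}\label{ident}
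\frac\al2f''-K=2\{(\al+1)W+M_\om-\al z-(\al+2)S_\om\}.
\end{equation}
Consequently, for every global solution and every $\om$,
\begin{equation}\label{key}
\av{(\al+1)W+M_\om-\al z}\le(\al+2)S_\om .
\end{equation}

\section{Characterization of the ground states}\label{sec:3}

Testing \eqref{sp} with each component and using the Pohozaev identity (cf.\ \cite[Theorem 4.1]{HOT}), we see that every $H^1$ solution satisfies
\begin{equation}\label{poh}
L=NJ_\om,\qquad M_\om=(\al+2)J_\om,\qquad P=X_1=2X_2=4J_\om .
\end{equation}
The following is a rescaled form of \cite[Theorem 1.1]{CW}. For $N=1$, uniqueness and nondegeneracy are due to Lopes \cite{Lo}.

\begin{theorem}[\cite{CW,Lo}]\label{cw}
For $\mu_1,\mu_2>0$, \eqref{sp} has exactly one positive radial solution $\vf\in(H^1)^2$. It is smooth, radially decreasing and exponentially decaying, and it depends continuously on $(\mu_1,\mu_2)$ in $(H^1)^2$. On real functions, the kernel of
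\[
\cL\vh=\bigl((-\Delta+\mu_1-\phi_2)h_1-\phi_1h_2,\ (-\Delta+4\mu_2)h_2-2\phi_1h_1\bigr)
\]
is spanned by $\pa_1\vf,\dots,\pa_N\vf$.
\end{theorem}

Thus $\cL:(H^1_{\rm rad})^2\to(H^{-1}_{\rm rad})^2$ is an isomorphism, and $\vf$ is smooth in $(\mu_1,\mu_2)$ by the implicit function theorem. We next record the sharp Gagliardo-Nirenberg inequality, which is proved by Weinstein's method \cite{We} (cf.\ \cite{HOT}).

\begin{lemma}\label{gnlem}
For $\vu\in(H^1)^2$,
\begin{gather}
P(\vu)\le4d\Bigl(\frac{L(\vu)}{Nd}\Bigr)^{N/4}(1+y)^{(6-N)/4}\le4d\Bigl(\frac{X(\vu)}{6d}\Bigr)^{3/2},\label{gn}\\
2(d-J_\om(\vu))\le\al d\,\{(1+y)^\beta-1-\beta y\}.\label{well}
\end{gather}
If $\vu$ is radial, $L(\vu)=Nd$, $y=0$ and $P(\vu)=4d$, then $\vu=T_\theta\vf$ for some $\theta$.
\end{lemma}

\begin{proof}
The quotient $P/(L^{N/4}M_\om^{(6-N)/4})$ is invariant under dilations and multiplication by positive constants. By Schwarz symmetrization, it has a bounded maximizing sequence of nonnegative, radially nonincreasing functions. Such a sequence is precompact in $L^3$, so a nonnegative radial maximizer exists. After rescaling it solves \eqref{sp}. It is positive by the maximum principle, hence equal to $\vf$. With \eqref{poh}, this gives the first inequality in \eqref{gn}. The second is the arithmetic-geometric mean inequality. Young's inequality $4a^{N/4}b^{(6-N)/4}\le Na+\al b^\beta$ gives \eqref{well}.

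For the last assertion, \eqref{gn} shows that $(|u_1|,|u_2|)$ has the same values of $L$, $M_\om$ and $P$ as $\vu$. It is therefore a maximizer which solves \eqref{sp}, so it equals $\vf$. The equality of the values of $L$ forces $u_j=e^{i\theta_j}\phi_j$ with constant $\theta_j$. That of $P$ forces $e^{i\theta_2}=e^{2i\theta_1}$.
\end{proof}

By \eqref{poh} and Lemma \ref{gnlem}, the real radial nontrivial solutions of least action are $(\pm\phi_1,\phi_2)$. So our ground state is that of \cite{Mi}, up to $T_\pi$.

Since $\vf$ is a critical point of $J_\om$, we have $d'=-q$. Put $\e_j=\mu_j-\al\om^2$. Differentiating $q=\om m^*$ and $M^*=(\al+2)d$, we obtain
\begin{equation}\label{slope}
\begin{gathered}
d''=-m^*-\om\pa_\om m^*,\qquad \sum_j\mu_j\pa_\om m_j^*=-\al\om m^*,\\
\sum_j\e_j\pa_\om m_j^*=\al\om d''.
\end{gathered}
\end{equation}
Note that \eqref{ohta} reads $\al\om^2m^*\le M^*$, or equivalently $\om q\le\beta d$.

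\begin{lemma}\label{hess}
Let $B$ be the Hessian of $J_\om$ at $\vf$.
\begin{enumerate}
\item[(i)] If $\vh\ne0$ is radial, $M_\om'(\vf)\vh=0$ and $\im\int h_1\phi_1\,dx=0$, then $B(\vh,\vh)>0$.
\item[(ii)] We have $d''\le0$ on $\Gamma$, with equality only at $(2,\pm\om_c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The form $B(\vh,\vh)=X(\vh)-\re\int(\phi_2h_1^2+2\phi_1h_1\overline{h_2})\,dx$ does not couple real and imaginary parts, so we treat them separately. For $\vh=i(\phi_1a_1,2\phi_2a_2)$ with real $a_j\in C_0^\infty$, \eqref{sp} gives
\[
B(\vh,\vh)=\int\phi_1^2|\nabla a_1|^2+2\phi_2^2|\nabla a_2|^2+2\phi_1^2\phi_2(a_1-a_2)^2\,dx .
\]
By density and Fatou's lemma, ``$\ge$'' holds for all imaginary $\vh\in(H^1)^2$. So $B$ is positive on them, except on multiples of $i(\phi_1,2\phi_2)$, which are excluded.

Let $\vh$ be real. By \eqref{well}, the critical point $\vf$ minimizes $J_\om$ on $\{M_\om=M^*\}$, so $B\ge0$ on the kernel of $M_\om'(\vf)$. If $B(\vh,\vh)=0$, it follows that $B(\vh,\cdot)=cM_\om'(\vf)$ for some $c$. Let $\Lambda\vf=2\vf+x\cdot\nabla\vf$. Since $\la^2\vf(\la\,\cdot)$ solves \eqref{sp} with $\la^2\mu_j$ in place of $\mu_j$,
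\[
B(\Lambda\vf,\cdot)=-M_\om'(\vf),\qquad m_j'(\vf)\Lambda\vf=\al m_j^* .
\]
Hence $c\al M^*=B(\vh,\Lambda\vf)=0$. Thus $\cL\vh=0$, and $\vh=0$.

(ii) Take $\vh=\pa_\om\vf+c\Lambda\vf$ with $c=\om m^*/M^*$. By \eqref{slope}, $M_\om'(\vf)\vh=0$. Also $B(\vh,\cdot)=\om m'(\vf)-cM_\om'(\vf)$. Evaluating at $\vh$ gives
\[
d''=-m^*\Bigl(1-\frac{\al\om^2m^*}{M^*}\Bigr)-B(\vh,\vh).
\]
Both terms are nonpositive on $\Gamma$. If both vanish, then $\al\om^2m^*=M^*$ and $\vh=0$. So $\om\neq0$ and $\om m'(\vf)=cM_\om'(\vf)$. This forces $\mu_1=\mu_2=\al\om^2$.
\end{proof}

\begin{lemma}\label{Dlem}
Write $d=D(\mu_1,\mu_2)$. Then $D$ is homogeneous of degree $(\al+2)/2$, $\pa_jD=m_j^*/2$, and $D/\mu_2$ is nonincreasing in $\mu_2$. If $\mu_2\to0$ and $\mu_1$ tends to a positive number, then $m_2^*\to\infty$.
\end{lemma}

\begin{proof}
The first two claims follow from scaling and from $J_\om'(\vf)=0$. The third follows from $\mu_2m_2^*\le X_2(\vf)=2d$. Suppose that $m_2^*$ stays bounded along a sequence as in the statement. Since $D$ is increasing, $d$ is bounded, and so $\vf$ is bounded in $(H^1)^2$. A subsequence converges weakly, and strongly in $L^3$, to some $\vec v\in(H^1)^2$ with $-\Delta v_2=v_1^2$. From $X_1(\vf)=P(\vf)\le C\|\phi_2\|_{L^3}X_1(\vf)$ we get $v_2\ne0$, and hence $v_1\ne0$. But then $|\widehat{v_2}(\xi)|\ge c|\xi|^{-2}$ near $\xi=0$, contradicting $v_2\in L^2$.
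\end{proof}

\section{Variational lemmas and time averages}\label{sec:4}

\subsection{Invariant sets}
As in the potential well arguments of \cite{PS,Sh,OT}, consider the open sets of data
\[
\cR_\om^\pm=\{S_\om<d(\om),\ \pm y>0\}.
\]
By \eqref{basic} and \eqref{well},
\begin{equation}\label{Wy}
W+2(d-S_\om)\le\al d\,\{(1+y)^\beta-1-\beta y\}.
\end{equation}
So $|y|$ stays bounded away from $0$ along a solution with $S_\om<d$, and both sets are invariant. Solutions in $\cR_\om^-$ are bounded in $L^2$. They are therefore global and bounded, as in the last step of the proof of Lemma \ref{bound}. For $\la>1$ we have $S_\om(\la\Phi)=\la^2(3-2\la)d<d$, so $\la\Phi\in\cR_\om^+$.

The first lemma is a version of Shatah's argument \cite{Sh}.

\begin{lemma}\label{trap}
Let $\om>0$. If $d''(\om)>0$ or $E(\Phi)<d(0)$, then the ground state is trapped.
\end{lemma}

\begin{proof}
Since $d'(\om)=-q$, in either case there is $\tilde\om\in[0,\om)$ such that
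\[
S_{\tilde\om}(\Phi)=d(\om)+(\om-\tilde\om)q<d(\tilde\om).
\]
Then
\[
M_{\tilde\om}(\vf)=M^*+(\om^2-\tilde\om^2)m^*\le(\al+2)d(\om)+2(\om-\tilde\om)q<(\al+2)d(\tilde\om).
\]
Thus $\Phi$ lies in the open set $\cR_{\tilde\om}^-$.
\end{proof}

Define
\[
H=(\al+1)W+M^*y-\al z .
\]
By \eqref{key}, every global solution in $\cR_\om^+$ satisfies
\begin{equation}\label{Hneg}
\av{H}\le-(\al+2)(d-S_\om)<0 .
\end{equation}
The next lemma is a quantitative counterpart of the key inequality in \cite{Oh}.

\begin{lemma}\label{Hlem}
For data in $\cR_\om^+$ with $\om Q\ge0$, put $\Theta=(\om Q/(\beta d))^{1/2}$. Then
\[
H/M^*\ge\tfrac1{12}\min(y,y^2)-(\Theta-1)_+\,y(1+y).
\]
\end{lemma}

\begin{proof}
Write $W=\beta ds^2$ with $s\ge0$. By \eqref{basic}, $z^2\le(\om Q+z)W$, so $z\le W+\sqrt{\om QW}=W+\beta d\,\Theta s$. Since $\al\beta d=M^*$,
\[
H/M^*\ge\Psi-(\Theta-1)s,\qquad \Psi:=s^2/\al+y-s .
\]
If $\al=2$ or $3$, then $\beta\le2$, and \eqref{Wy} with Taylor's formula gives $s\le y$. If $\al=1$, then \eqref{Wy} gives $s^2\le y^2(1+y/3)$. Hence $s\le y+y^2/6$, which implies $s-y\le s^2/6$. In all cases $s\le y(1+y)$ and $\Psi\ge s^2/3$. Therefore $\Psi\ge y^2/12$ if $s\ge y/2$, while $\Psi\ge y/2$ if $s\le y/2$.
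\end{proof}

\subsection{Distance to the ground state}

\begin{lemma}\label{coer}
Let $\cK\subset\cP$ be compact and $A>0$. There is $C>0$ such that
\[
\min_\theta\|\vu-T_\theta\vf\|_{H^1}\le C|y(\vu)|
\]
for all $(\ka,\om)\in\cK$ and all radial $\vu$ with $\|\vu\|_{H^1}\le A$ and $J_\om(\vu)\le d$.
\end{lemma}

\begin{proof}
Otherwise there are $(\ka_n,\om_n)\to(\ka,\om)$, with ground states $\vf_n$, and admissible $\vu_n$ for which the left side exceeds $n|y_n|$. Then $y_n\to0$. By \eqref{gn}, any limit point $a$ of $L(\vu_n)/(Nd)$ satisfies $Na+\al\le4a^{N/4}$, so $a=1$. It follows that $X(\vu_n)\to6d$ and $P(\vu_n)\to4d$.

By Lieb's compactness lemma \cite{Li}, along a subsequence $\vu_n(\cdot+x_n)$ converges weakly and almost everywhere to some $\vu\ne0$. Let $b=X(\vu)/(6d)\in(0,1]$. The Brezis-Lieb splitting of $P$, together with \eqref{gn}, gives $1\le b^{3/2}+(1-b)^{3/2}$. So $b=1$, and the convergence is strong. As $\vu_n$ is even, $x_n$ is bounded, and we may take $x_n=0$. By Lemma \ref{gnlem}, $\vu=T_\theta\vf$.

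Applying a suitable $T_{\theta_n}$, we may assume that $\vh_n=\vu_n-\vf_n\to0$ and $\im\int h_{n,1}\phi_{n,1}\,dx=0$. We still have $\|\vh_n\|_{H^1}>n|y_n|$. Let $\vh$ be a weak limit point of $\vec g_n=\vh_n/\|\vh_n\|_{H^1}$. Expanding $M_{\om_n}$ and $J_{\om_n}$ at $\vf_n$, we get
\[
M_\om'(\vf)\vh=0,\qquad \im\int h_1\phi_1\,dx=0,\qquad \limsup_{n\to\infty} B(\vec g_n,\vec g_n)\le0 .
\]
The form $B$ is the sum of the coercive form $X$ and a weakly continuous form. Hence $\vh\ne0$ and $B(\vh,\vh)\le0$, contradicting Lemma \ref{hess} (i).
\end{proof}

\subsection{The averaged linearized equation}
The solution in the next lemma is not assumed to stay near the ground state.

\begin{lemma}\label{average}
Let $\cK\subset\cP\cap\{\om>0\}$ be compact, $(\ka,\om)\in\cK$ and $1<\la\le2$. Assume that the solution with data $\la\Phi$ is global, and put $R=\av{y^2}$. Then $0<y\le C$ and $|m_j(\vu)-m_j^*|\le Cy$ for all $t$, and there is $\bar\nu\in\R$ such that
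\begin{align}
\av{m_j(\vu)}-m_j^*&=\bar\nu\,\pa_\om m_j^*+O(R),\qquad j=1,2,\label{a1}\\
M^*\av{y}&=-\al\om m^*\bar\nu+O(R),\label{a2}\\
Q-q&=-d''\bar\nu+O(R).\label{a3}
\end{align}
If $d''<0$ on $\cK$, then
\begin{equation}\label{a4}
\av{y}\le CR .
\end{equation}
All constants depend only on $\cK$.
\end{lemma}

\begin{proof}
The solution is radial and lies in $\cR_\om^+$. By Lemma \ref{bound}, its norm is at most $C$. Hence $0<y\le C$, and $W\le Cy^2$ by \eqref{Wy}. Lemma \ref{coer} provides $\theta=\theta(t)$ with $\|\vu-T_\theta\vf\|_{H^1}\le Cy$. This gives the bound for $m_j$.

Fix a smooth map $\chi:\CC\to\CC$ with $\chi(\zeta)=\bar\zeta/|\zeta|$ for $|\zeta|\ge1/2$, and set
\[
\zeta(t)=\frac1{m_1^*}\int u_1\phi_1\,dx,\qquad \eta_j=\chi(\zeta)^ju_j-\phi_j,\qquad \xi_j=\chi(\zeta)^jw_j .
\]
Let $\nu=\im(\zeta'/\zeta)-\om$ if $|\zeta|>1/2$, and $\nu=0$ otherwise. We have $|\zeta-e^{i\theta}|\le Cy$ and $|\zeta'-i\om\zeta|\le C\sqrt W$. Therefore
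\[
\|\vec\eta\|_{H^1}+\|\vec\xi\|_{L^2}+|\nu|\le Cy .
\]
Put $F(\vu)=(\overline{u_1}u_2,u_1^2)$. At times when $|\zeta|>1/2$, \eqref{nlkg} becomes
\begin{align*}
\pa_t\eta_j&=\xi_j-ij\nu(\phi_j+\eta_j),\\
\pa_t\xi_j&=-ij(2\om+\nu)\xi_j+(\Delta-j^2\mu_j)(\phi_j+\eta_j)+F_j(\vf+\vec\eta).
\end{align*}
Let $\Xi_j=\re\xi_j-2j\om\im\eta_j$. Since $(\cL\pa_\om\vf)_j=2j^2\om\phi_j$, we obtain
\begin{align}
\pa_t\im\eta_j&=\im\xi_j-j\nu\phi_j+O(y^2)\quad\text{in }L^2,\label{b1}\\
\pa_t\vec\Xi&=-\cL(\re\vec\eta-\nu\,\pa_\om\vf)+O(y^2)\quad\text{in }(H^{-1}_{\rm rad})^2.\label{b2}
\end{align}
At the same times,
\begin{equation}\label{b3}
\begin{aligned}
m_j(\vu)-m_j^*&=2j\int\phi_j\re\eta_j\,dx+O(y^2),\\
r_j&=\int\phi_j\im\xi_j\,dx+O(y^2).
\end{aligned}
\end{equation}
When $|\zeta|\le1/2$, we have $y\ge c>0$, and every term in \eqref{b1}--\eqref{b3} is bounded by $C$. So these relations hold for all $t\ge0$.

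Put $\bar\nu=\av{\nu}$. Apply $\cL^{-1}$ to \eqref{b2}, pair the $j$-th component with $\phi_j$, and take the mean. Pair \eqref{b1} with $\phi_j$ and take the mean as well. The left sides are derivatives of bounded functions, so
\begin{align*}
\Bigl\langle\int\phi_j\re\eta_j\,dx\Bigr\rangle&=\bar\nu\int\phi_j\,\pa_\om\phi_j\,dx+O(R),\\
\Bigl\langle\int\phi_j\im\xi_j\,dx\Bigr\rangle&=\bar\nu\,m_j^*+O(R).
\end{align*}
With \eqref{b3}, this proves \eqref{a1} and $\av{r_j}=\bar\nu m_j^*+O(R)$. Now \eqref{a2} and \eqref{a3} follow from \eqref{slope} and the identities
\[
M^*y=\sum_j\mu_j(m_j-m_j^*),\qquad Q=\om m+r_1+r_2 .
\]
Finally, $Q=\la^2q>q$. If $d''<0$ on $\cK$, then \eqref{a3} gives $-\bar\nu\le CR$, and \eqref{a2} gives \eqref{a4}.
\end{proof}

\section{Proof of the main results}\label{sec:5}

Complex conjugation changes $\om$ into $-\om$, so we may assume $\om\ge0$.

\subsection{Proof of Theorem \ref{thm:1}}

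\begin{proof}
Lemma \ref{trap} covers the points where $d''>0$, since $d''(0)<0$. Fix $(\ka_0,\om_0)\in\Gamma$. We show that the solution with data $\la\Phi$ blows up if $(\ka,\om)$ is near $(\ka_0,\om_0)$, $d''(\om)\le0$, and $\la>1$ is near $1$. The union of these neighborhoods is then the set $\cO$. Assume that the solution is global. In each case we prove $\av{H}\ge0$, contradicting \eqref{Hneg}. Note that $\Theta^2=\la^2\om q/(\beta d)$.

\smallskip
\emph{Case 1: $\om q<\beta d$ at $(\ka_0,\om_0)$.} Then $\Theta<1$, and $H\ge0$ by Lemma \ref{Hlem}.

\smallskip
\emph{Case 2: $\om q=\beta d$ at $(\ka_0,\om_0)$, and $\ka_0\ne2$.} By Lemma \ref{hess} (ii), this point has a compact neighborhood $\cK$ on which $\om>0$ and $d''<0$. Lemma \ref{Hlem}, the bound $y\le C$ and \eqref{a4} give
\[
\av{H}\ge cR-C(\Theta-1)_+\av{y}\ge\{c-C'(\Theta-1)_+\}R,
\]
with positive constants depending only on $\cK$. Since $\Theta\to1$ as $(\ka,\om,\la)\to(\ka_0,\om_0,1)$, we get $\av{H}\ge0$.

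\smallskip
\emph{Case 3: $(\ka_0,\om_0)=(2,\om_c)$.} Fix a compact neighborhood $\cK\subset\cP\cap\{\om>0\}$. The number $\e=|\e_1|+|\e_2|$ tends to $0$ as $(\ka,\om)\to(2,\om_c)$, and $|d''|\le C\e$ by \eqref{slope}. Let $Z=\sum_j\e_j(m_j(\vu)-m_j^*)$. From $z=\om^2(m-m^*)-\om(Q-q)$ we find
\begin{align}
M^*y&=\al z+\al\om(Q-q)+Z,\label{c1}\\
H&=(\al+1)W+\al\om(Q-q)+Z.\label{c2}
\end{align}
Here $|z|\le C\sqrt W$, $|Z|\le C\e y$ and $0<Q-q\le C$. For small $\e$, \eqref{c1} therefore implies
\[
y^2\le C(W+Q-q).
\]
On the other hand, \eqref{a1}, \eqref{slope} and \eqref{a2} give
\[
\av{Z}=\al\om d''\bar\nu+O(\e R)=-\frac{M^*}{m^*}\,d''\av{y}+O(\e R)\ge-C\e R,
\]
because $d''\le0$. By \eqref{c2}, $\av{H}\ge(c-C\e)R\ge0$ for small $\e$.

\smallskip
This proves the first assertion. With Lemma \ref{hess} (ii), it gives strong blow-up instability on $\Gamma$.

Now fix $\ka\ne2$. The inequality $\om^2m^*\le\beta d$ holds near $\om=0$. We check that it fails near $\om=\min(1,\ka/2)$. For $\ka<2$ this follows from Lemma \ref{Dlem}. For $\ka>2$ it follows from $\mu_1m_1^*\ge M^*-X_2(\vf)=\al d$, since $\mu_1\to0$. Hence there is a largest $\om_0$ with $(\ka,\om_0)\in\Gamma$. For $\om$ slightly larger than $\om_0$, we have $(\ka,\om)\in\cO\setminus\Gamma$ and $d''(\om)<0$.
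\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

\begin{proof}
Let $|\ka-2|\le1$, so that $d(0)\ge c>0$. We begin with small values of $\mu=\min(\mu_1,\mu_2)$. By \eqref{poh}, $E(\Phi)=d+\om^2m^*\le Cd/\mu$. By Lemma \ref{Dlem}, $d\le C(\mu+|\ka-2|)^{3/2}$. Hence
\[
E(\Phi)\le C\bigl(\mu^{1/2}+|\ka-2|^{3/2}/\mu\bigr).
\]
If $\ka\ge2$, the same lemma gives $d\le(\mu_2/\mu_1)D(\mu_1,\mu_1)\le C\mu_2\mu_1^{\al/2}$. If moreover $N\le2$, it follows that $E(\Phi)\le C(\mu+|\ka-2|)$. Thus there are $\mu_0\in(0,1/2)$, $C_0$ and $\e_0$ such that $E(\Phi)<d(0)$ whenever $\mu\le\mu_0$ in (ii) or (iii). Lemma \ref{trap} settles these frequencies.

The remaining frequencies lie in $I=[0,\sqrt{1-\mu_0}\,]$. For $\ka=2$, homogeneity gives
\[
d''(\om)=(\al+2)\,d(0)\,(1-\om^2)^{(\al-2)/2}\{(\al+1)\om^2-1\}.
\]
Its only zero in $I$ is $\om_c$, and this zero is simple and interior. Since $d$ is smooth on $\cP$, we may decrease $\e_0$ so that $d''$ has exactly one zero $\om_*(\ka)$ in $I$. This zero is smooth in $\ka$, and $d''$ has the sign of $\om-\om_*(\ka)$ on $I$. Lemma \ref{trap} completes the proof of (ii) and (iii).

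The open set $\cO$ contains the compact set $\{2\}\times[0,\om_c]$. So it contains $\{\ka\}\times[0,\om_*(\ka)]$ if $\e_0$ is small, and (i) follows from Theorem \ref{thm:1}.

At $\om=\om_*(\ka)$, the last identity in \eqref{slope} reads
\[
(\al+1)\om_*^2=1+\Bigl(\frac{\ka^2}4-1\Bigr)\frac{\pa_\om m_2^*}{\pa_\om m^*}.
\]
For $\ka=2$ we have $m_j^*=c_j(1-\om^2)^{\al/2}$ with $c_j>0$. This gives \eqref{exp} with $\gamma_N=c_2/(c_1+c_2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}
We use the convexity in time of an $L^2$ norm, as in \cite{PS,OT2}, with a weight on the second component adapted to $\om$.

\begin{proof}
Put $k_j=\om^2/\mu_j$ and $\vartheta=1/(1+2k_2)\in(0,1]$. Then $2\vartheta k_2=1-\vartheta$, and \eqref{small} means $4k_1\le\vartheta$. If $4\om^2\le\ka^2(1-2\ka^2)$, then $4k_1\le\ka^2/(1-\ka^2)\le\vartheta$. This proves the last sentence of the theorem.

Multiplying $u_1$ and $u_2$ by separate constants in \eqref{gn}, we get $P\le bX_1$, where $b=(X_2/(2d))^{1/2}$. Consider the solution with data $\la\Phi$, $\la>1$. It satisfies
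\[
0<W+2(d-S_\om)=2d-X+P\le(b-1)\{X_1-2d(b+1)\}.
\]
Initially $b=\la>1$, so both factors stay positive. Hence $Y_1=X_1-4d$ and $Y_2=X_2-2d$ are positive. Since $b-1\le Y_2/(4d)$, we also have $4dW\le Y_1Y_2$. Set
\[
A=\frac\vartheta2Y_1+\Bigl(1-\frac\vartheta2\Bigr)Y_2,\quad\text{so that}\quad A^2\ge4\vartheta(2-\vartheta)dW .
\]
Let $g=\|u_1\|_{L^2}^2+\frac\vartheta2\|u_2\|_{L^2}^2$. Using \eqref{nlkg}, and then $P=W+X-2S_\om$, we obtain
\begin{align*}
\tfrac12g''&=W_1+\vartheta W_2+2\om(r_1+\vartheta r_2)-X_1-\vartheta X_2+\bigl(1+\tfrac\vartheta2\bigr)P\\
&\ge W+A+2\om(r_1+\vartheta r_2)+(2+\vartheta)(d-S_\om).
\end{align*}
Since $\om^2r_j^2\le k_jX_jW_j$, the Cauchy-Schwarz inequality gives
\begin{align*}
4\om^2(r_1+\vartheta r_2)^2&\le\{\vartheta X_1+2\vartheta(1-\vartheta)X_2\}W\\
&\le\{4\vartheta(2-\vartheta)d+2A\}W\le(A+W)^2 .
\end{align*}
Thus $g''\ge4(d-S_\om)>0$. By Lemma \ref{bound}, the solution cannot be global.
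\end{proof}

\subsection{Proof of Theorem \ref{thm:4}}

\begin{proof}
Let $G(s)=D(1+s,s)$. By Lemma \ref{Dlem}, $G'>0$, and $G'(s)\to\infty$ as $s\to0$. So $G''<0$ on some interval $[s_1,s_2]$ with $0<s_1<s_2$. Put $\delta=1-\ka^2/4$, and consider the frequencies $\om>0$ with $\om^2=\ka^2/4-\delta s$ and $s_1<s<s_2$. Then $d=\delta^{(\al+2)/2}G(s)$, whence
\begin{gather*}
d''(\om)=4\om^2\delta^{\al/2-1}G''(s)-2\delta^{\al/2}G'(s)<0,\\
E(\Phi)=d-\om d'=O(\delta^{\al/2}).
\end{gather*}
For small $\delta$ we have $E(\Phi)<d(0)$, and the ground state is trapped by Lemma \ref{trap}.

In particular, the solution with data $\la\Phi$ is global for $\la>1$ near $1$. Apply \eqref{a4} with $\cK=\{(\ka,\om)\}$. It gives $\av{y}\le C\av{y}\sup_ty$, and $\av{y}>0$ by \eqref{Wy}. Hence $\sup_ty\ge1/C$, with $C$ independent of $\la$. Since $M_\om$ is continuous and invariant under translations and $T_\theta$, the solution leaves a fixed neighborhood of the orbit of $\Phi$. This is orbital instability.
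\end{proof}

\subsection{Proof of Theorem \ref{thm:5}}

\begin{proof}
Here $M_\om=\al\om^2m$, so $M_\om-\al z=\al\om Q$. By \eqref{key}, every global solution satisfies $\al\om Q\le(\al+2)S_\om$. Let $\vec\varphi$ be a nontrivial solution of \eqref{sp}. By \eqref{poh}, $J_\om(\vec\varphi)>0$, and the data $\la(\vec\varphi,i\om\varphi_1,2i\om\varphi_2)$ have
\[
\al\om Q=(\al+2)\la^2J_\om(\vec\varphi),\qquad S_\om=\la^2(3-2\la)J_\om(\vec\varphi).
\]
For every $\la>1$ the inequality fails, so the solution blows up in finite time.
\end{proof}

\appendix
\section{The single equation on the line}\label{app}

\begin{proof}[Proof of Theorem \ref{thm:6}]
Put $\sigma=(p-1)/4$. In this appendix,
\begin{gather*}
f=\|u\|_{L^2}^2,\qquad L=\|\pa_xu\|_{L^2}^2,\qquad M_\om=(1-\om^2)f,\qquad P=\tfrac2{p+1}\|u\|_{L^{p+1}}^{p+1},\\
J_\om=\tfrac12(L+M_\om-P),\qquad K=2L-2\sigma P,\qquad W=\|\pa_tu-i\om u\|_{L^2}^2 .
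\end{gather*}
The quantities $E=\frac12\|\pa_tu\|_{L^2}^2+J_0$, $Q=\im\int\bar u\,\pa_tu\,dx$ and $S_\om=E-\om Q=J_\om+\frac12W$ are conserved. With $e$ the energy density, \eqref{local} is replaced by
\[
(\pa_t^2-\pa_x^2)|u|^2=4(1+\sigma)|\pa_tu|^2+4\sigma(|\pa_xu|^2+|u|^2)-2(p+1)e .
\]
The first step of the proof of Lemma \ref{bound}, with $f^{-\sigma}$ in place of $f^{-1/4}$, shows that $f$ is bounded for a global solution. The proof of Proposition \ref{virial} uses no other a priori bound on the solution, so it applies with $2(p+1)$ in place of $6$. Hence no global solution satisfies
\begin{equation}\label{nog}
K\le cf''-\delta\quad\text{for all }t\ge0
\end{equation}
with constants $c\ge0$ and $\delta>0$.

Let $\phi$ be the ground state and $d=J_\om(\phi)$. Then $L(\phi)=d$, $P(\phi)=d/\sigma$ and $M_\om(\phi)=(1+\sigma)d/\sigma$. With $a=L/d$ and $b=f/\|\phi\|_{L^2}^2$, the sharp Gagliardo-Nirenberg inequality on the line reads
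\[
\sigma P\le d\,a^\sigma b^{1+\sigma}.
\]
Take the data $\la(\phi,i\om\phi)$ with $\la>1$. Then $S_\om<d$, and initially $a=b=\la^2$. We show that \eqref{nog} holds as long as the solution exists.

Let $\sigma\ge1$, and put $h=\{(\sigma-1)a+(\sigma+1)b\}/(2\sigma)$. Then $K=4\sigma(J_\om-dh)$. If $h=1$ at some time, then $a^{\sigma-1}b^{\sigma+1}\le1$. This gives $K\ge0$ and $J_\om\ge d$, which is impossible. Hence $h>1$ at all times, and $K\le-4\sigma(d-S_\om)$.

Let $\sigma<1$. If $b=1$, then $2\sigma J_\om\ge d(\sigma a+1+\sigma-a^\sigma)\ge2\sigma d$, which is again impossible. Hence $b>1$ at all times. Identity \eqref{ident} holds with $\al=1/\sigma-1$ and $z=\om^2f-\om Q$. Since $\om^2\le\sigma$ and $\om Q\ge\om^2\|\phi\|_{L^2}^2$,
\[
M_\om-\al z=\Bigl(1-\frac{\om^2}\sigma\Bigr)f+\al\om Q\ge M_\om(\phi)=(\al+2)d .
\]
Therefore $K\le\frac\al2f''-2(\al+2)(d-S_\om)$.

In both cases the solution blows up in finite time.
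\end{proof}

\begin{thebibliography}{99}

\bibitem{Ca} T. Cazenave, \emph{Uniform estimates for solutions of nonlinear Klein-Gordon equations}, J. Funct. Anal. \textbf{60} (1985), 36--55.

\bibitem{CW} R. Chen and J. Wang, \emph{Uniqueness and nondegeneracy of positive solutions for a quadratic Schr\"odinger system}, preprint, arXiv:2612.05010.

\bibitem{CP} A. Comech and D. Pelinovsky, \emph{Purely nonlinear instability of standing waves with minimal energy}, Comm. Pure Appl. Math. \textbf{56} (2003), 1565--1607.

\bibitem{FO} N. Fukaya and M. Ohta, \emph{Strong instability of standing waves with negative energy for double power nonlinear Schr\"odinger equations}, arXiv:1806.01639.

\bibitem{Ga} A. Garcia, \emph{Magnetic virial and applications to blow up for Schr\"odinger and wave equations}, arXiv:1103.4725.

\bibitem{Gl} R. T. Glassey, \emph{On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations}, J. Math. Phys. \textbf{18} (1977), 1794--1797.

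\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry. I}, J. Funct. Anal. \textbf{74} (1987), 160--197.

\bibitem{HOT} N. Hayashi, T. Ozawa and K. Tanaka, \emph{On a system of nonlinear Schr\"odinger equations with quadratic interaction}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 661--690.

\bibitem{KSV} R. Killip, B. Stovall and M. Visan, \emph{Blowup behaviour for the nonlinear Klein-Gordon equation}, arXiv:1203.4886.

\bibitem{Li} E. H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. \textbf{74} (1983), 441--448.

\bibitem{LOT} Y. Liu, M. Ohta and G. Todorova, \emph{Strong instability of solitary waves for nonlinear Klein-Gordon equations and generalized Boussinesq equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{24} (2007), 539--548.

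\bibitem{Lo} O. Lopes, \emph{Uniqueness of a positive symmetric solution to an ODE system}, Electron. J. Differential Equations \textbf{2009}, No. 162.

\bibitem{Mi} H. Miyazaki, \emph{Strong blow-up instability for standing wave solutions to the system of the quadratic nonlinear Klein-Gordon equations}, Discrete Contin. Dyn. Syst. \textbf{41} (2021); arXiv:1911.08157 (whose numbering we follow).

\bibitem{Oh} M. Ohta, \emph{Strong instability of standing waves for a system of nonlinear Klein-Gordon equations with quadratic interaction}, preprint, arXiv:2509.06583.

\bibitem{OT2} M. Ohta and G. Todorova, \emph{Strong instability of standing waves for nonlinear Klein-Gordon equations}, Discrete Contin. Dyn. Syst. \textbf{12} (2005), 315--322.

\bibitem{OT} M. Ohta and G. Todorova, \emph{Strong instability of standing waves for the nonlinear Klein-Gordon equation and the Klein-Gordon-Zakharov system}, SIAM J. Math. Anal. \textbf{38} (2007), 1912--1931.

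\bibitem{PS} L. E. Payne and D. H. Sattinger, \emph{Saddle points and instability of nonlinear hyperbolic equations}, Israel J. Math. \textbf{22} (1975), 273--303.

\bibitem{Sh} J. Shatah, \emph{Stable standing waves of nonlinear Klein-Gordon equations}, Comm. Math. Phys. \textbf{91} (1983), 313--327.

\bibitem{ShS} J. Shatah and W. Strauss, \emph{Instability of nonlinear bound states}, Comm. Math. Phys. \textbf{100} (1985), 173--190.

\bibitem{We} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. \textbf{87} (1982/83), 567--576.

\bibitem{Wu} Y. Wu, \emph{Instability of the standing waves for the nonlinear Klein-Gordon equations in one dimension}, Trans. Amer. Math. Soc. \textbf{376} (2023), 4085--4103.

\end{thebibliography}

\end{document}
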